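# Optimal strong rates for strict local martingales without higher moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a continuous non-negative local martingale, in any dimension and not necessarily Markovian. Suppose that a scheme with $n$ steps tracks $X$ up to a constant factor with high probability, and has relative error $O(n^{-r})$ in $L^p$ for one $p>1/r$. We turn it into a scheme with $O(N)$ steps on average and $\mathbb E[|\widehat X^N_T-X_T|]\lesssim N^{-r}$. No moment of $X$ above the first is needed. The threshold $p>1/r$ is sharp, and in general the number of steps must be random. For Volterra volatility models of regularity $H$, including rough Bergomi, lognormal SABR, quadratic rough Heston and Guyon–Lekeufack, this gives the rate $H$ whether or not the price is a martingale. For rough Bergomi and lognormal SABR we also reach this rate on a fixed grid, by killing the scheme at a volatility level, and we show that it is optimal for correlations in $(-1,1)$.

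**Keywords:** strict local martingale, strong rate, adaptive scheme, rough volatility.

## 1. Introduction

Many standard volatility models produce, for some of their parameters, a price that is a local martingale but not a martingale. This happens under positive correlation in lognormal stochastic volatility models [13, 15, 20] and in rough Bergomi [6]. Guyon, Jeannin and Jourdain [8] found the same behaviour in quadratic Volterra Heston and path-dependent volatility models. The price then contains a bubble [4] of size $x_0-\mathbb E[X_T]$. A simulation can only value Calls correctly if it reproduces this loss of mass, so the natural error criterion is the $L^1$ distance between prices.

The usual methods fail for this criterion. Euler and log-Euler schemes preserve the mean, so their $L^1$ error is at least the size of the bubble. The Lyapunov theory of tamed schemes [10] gives convergence below the exponent of an available moment bound, and here that exponent may be $1$. For instance, $\mathbb E[X_T^p]=\infty$ for every $p>1$ in lognormal SABR with non-negative correlation [13, 15] and in uncorrelated rough Bergomi [6].

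Jacquier [11] recently obtained the first strong rate for a strict local martingale. He considers $\mathrm dX_t=\sigma(X_t)\mathrm dW_t$ in dimension one and kills the Euler scheme when it exceeds a negative power of the step. His proof uses the Lamperti transform and a tail assumption equivalent to $\mathbb E[X_T^p]<\infty$ for some $p>1$, so it does not apply to the models above. For those, existing strong error estimates concern the volatility factor, the stochastic integral or the log-price [1, 2, 9, 18, 19]. They control Put prices but give no information on the bubble.

The closest technique to ours is due to Müller-Gronbach and Yaroslavtseva [17]. For one specially constructed equation, they use a first run to estimate the size of a Gaussian variable and then choose the number of steps accordingly, which restores a polynomial rate. Other path-dependent choices of the mesh appear in [5, 16]. We also refine when the output is large. The differences from [17] are the following:

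- (i) no formula for $X$ and no information on its tails is used;
- (ii) the whole path is monitored, so that optional stopping bounds the error made when the scheme misses a large excursion;
- (iii) we identify the exact integrability under which refinement succeeds.

Our first result (Theorem 2.5) transfers a rate $r$ for the relative error to the bound
$$\mathbb E\big[|\widehat X^N_T-X_T|\big]\lesssim N^{-r},$$
at expected cost $O(N)$, for every continuous non-negative local martingale. Theorem 2.8 shows that convergence can be arbitrarily slow if the integrability condition is weakened or if the number of steps is bounded. Theorem 3.2 deduces the rate $H$ for all Volterra volatility models with Lipschitz factors. For lognormal volatility, Theorem 3.5 obtains the same rate on a fixed grid. It rests on an estimate for the probability that a Volterra equation comes close to exploding without doing so, and it yields a bounded Monte Carlo estimator for Calls and for the bubble. To our knowledge, no $L^1$ rate was previously known for any of these models in the strict local martingale regime.

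Section 2 contains the general results, Section 3 the application to volatility models, and Section 4 the proofs. The symbol $\lesssim$ hides constants that do not depend on the discretisation parameters, on the levels or on the time of evaluation.

## 2. Setting and main results

We fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. On the state space $\mathbb R^d$ we use the norm $|x|=\sum_j|x_j|$.

**Assumption 2.1.** The process $X$ is continuous, takes values in $[0,\infty)^d$ and starts from a deterministic point $x_0$. Its components are local martingales.

We shall only use that $V:=1+|X|$ is a continuous supermartingale.

### 2.1. Refinement setup

A *base scheme* is a family of càdlàg adapted $\mathbb R^d$-valued processes $X^n$, indexed by the powers of two, where computing $X^n$ has cost $n$. Typically $X^n$ is constant between the points of the grid of step $T/n$, and all the $X^n$ are driven by the same Brownian path. Its relative error is
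$$\mathfrak e^n_t:=\min\left\{1,\frac{|X^n_t-X_t|}{V_t}\right\}.$$
Let $\mathcal S$ be a family of stopping times bounded by $T$, for example $\mathcal S=\{T\}$.

**Assumption 2.2.** There exist $r>0$, $p\ge1$ and $\mu\ge r$, with $pr>1$ and $\mu>1$, such that

- (i) $\sup_{\tau\in\mathcal S}\|\mathfrak e^n_\tau\|_{L^p}\lesssim n^{-r}$;
- (ii) $\mathbb P\big(\sup_{t\le T}\mathfrak e^n_t>\frac12\big)\lesssim n^{-\mu}$.

**Remark 2.3.**

- If $\|\sup_t\mathfrak e^n_t\|_{L^p}\lesssim n^{-r}$ with $pr>1$, the assumption holds for all stopping times, with $\mu=pr$.
- If $X$ and $X^n$ have positive components, then
$$\mathfrak e^n_t\le2\max_j\big|\log X^{n,j}_t-\log X^j_t\big|,\tag{2.1}$$
so estimates on log-prices suffice.
- The assumption places no restriction on the size of $X$ or $X^n$ on the event where the scheme fails. In particular $X^n_T$ need not converge in $L^1$.

### 2.2. Discretisation scheme

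**Definition 2.4.** Fix $R_0\ge V_0$ and $\beta$ with $\max\{\frac1{pr},\frac1\mu\}<\beta<1$. For $N$ a power of two and $k\ge0$, let $R_k:=2^kR_0$ and $n_k:=2^{\lceil\beta k\rceil}N$. The *refined scheme* is
$$\widehat X^N_t:=X^{n_{\mathfrak k_t}}_t,\qquad\text{where}\qquad\mathfrak k_t:=\min\Big\{k\ge0:\ \sup_{s\le t}\big(1+|X^{n_k}_s|\big)\le R_k\Big\}.$$
Its cost is $\mathcal C_N:=\sum_{k\le\mathfrak k_T}n_k$.

One first runs the base scheme with $N$ steps. If the simulated path crosses the current level, one doubles the level, refines the same Brownian path to $n_{k+1}$ points and starts again.

### 2.3. Convergence result

**Theorem 2.5.** *Under Assumptions 2.1 and 2.2, $\mathfrak k_T$ is almost surely finite, and*
$$\sup_{\tau\in\mathcal S}\mathbb E\big[|\widehat X^N_\tau-X_\tau|\big]\lesssim N^{-r},\qquad\qquad\mathbb E[\mathcal C_N^q]\lesssim N^q\quad\text{for }1\le q<\tfrac1\beta.$$

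**Remark 2.6.** Paths of size $R$ contribute at most $R^{1/p}n^{-r}$ to the error, so they need slightly more than $NR^{1/(pr)}$ steps. They have probability $O(1/R)$. The extra work is therefore affordable when $pr>1$.

Expectations of Lipschitz payoffs, and in particular the bubble, inherit the rate $r$. The theorem also has a pathwise version.

**Corollary 2.7.** *If in addition $\mathcal S$ contains all stopping times bounded by $T$, then*
$$\sup_{\lambda>0}\ \lambda\,\mathbb P\Big(\sup_{t\le T}|\widehat X^N_t-X_t|>\lambda\Big)\lesssim N^{-r}.$$
*Hence $\|\sup_t|\widehat X^N_t-X_t|\|_{L^q}\lesssim N^{-r}$ for every $q\in(0,1)$.*

We now turn to sharpness. A *sequential method* evaluates a Brownian motion $W$ at times chosen one after another, each as a measurable function of the values already seen. It decides in the same way when to stop, after $\nu<\infty$ evaluations, and returns a measurable function of these values.

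**Theorem 2.8.** *Let $\mu>1$ and let $(\varepsilon_N)$ be any positive sequence tending to zero. For each statement below there exist a multi-dimensional Brownian motion $W$, a continuous positive martingale $X$ in its filtration, and a base scheme for which the statement holds. The base scheme uses only the values of $W$ on the grid of step $T/n$ and satisfies Assumption 2.2(ii).*

- *(i) One has $\|\mathfrak e^n_T\|_{L^p}\lesssim n^{-r}$ whenever $pr\le1$, but every sequential method with $\mathbb E[\nu]\le N$ approximates $X_T$ with $L^1$ error at least $\varepsilon_N$.*
- *(ii) One has $\|\mathfrak e^n_T\|_{L^p}\lesssim n^{-r}$ for all $p$ and $r$, but every sequential method with $\nu\le N$ almost surely approximates $X_T$ with $L^1$ error at least $\varepsilon_N$.*

Thus the full rate transfers when $pr>1$, and no rate transfers when $pr\le1$. By (ii), no taming, truncation or killing on a fixed grid can replace the refinement in Theorem 2.5.

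## 3. Application: Volterra volatility models

### 3.1. Theoretical checks

Let $W$ be an $m$-dimensional Brownian motion and $H\in(0,\frac12]$. We write $K\in\mathcal K_H$ if $K\in L^2(0,T)$, extended by zero to negative times, satisfies
$$\int_0^T|K(t)-K(t-\delta)|^2\,\mathrm dt\lesssim\delta^{2H}\qquad\text{for }\delta\in(0,T].\tag{3.1}$$
This class contains $t^{H-1/2}$ and all Lipschitz functions on $[0,T]$. We consider prices
$$\mathrm dX^j_t=X^j_t\,f_j(Y_t)\cdot\mathrm dW_t,\qquad X_0^j>0,\qquad j=1,\dots,d,$$
where each of the finitely many components of $Y$ has one of the two forms
$$Y^i_t=g_i(t)+\int_0^tK_i(t-s)\big(b_i(Y_s)\,\mathrm ds+a_i(Y_s)\cdot\mathrm dW_s\big),\tag{3.2}$$
$$Y^i_t=\Big(g_i(t)^2+\int_0^tK_i(t-s)^2|a_i(Y_s)|^2\,\mathrm ds\Big)^{1/2}.\tag{3.3}$$
On $\mathbb R^m$ the norm is Euclidean. Deterministic curves are included as factors with $a_i=b_i=0$.

**Assumption 3.1.**

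- (i) Each $K_i$ belongs to $\mathcal K_H$, each $g_i$ is $H$-Hölder continuous, and $a_i,b_i$ are Lipschitz.
- (ii) One has $|f_j(y)-f_j(y')|\le\Psi(|y|+|y'|)\,|y-y'|$, where either $\Psi$ is a polynomial, or $\Psi(x)=C\mathrm e^{Cx}$ and all the $a_i$ are bounded.

The following models are covered for all correlations. We refer to [8] for their origins and for martingale criteria.

| Model | Factors | Volatility |
|---|---|---|
| Lognormal SABR, multi-factor and rough Bergomi | (3.2) with $a_i$ constant | exponential in $Y$ |
| Quintic Ornstein–Uhlenbeck | (3.2) with $a_i$ constant | polynomial in $Y$ |
| Quadratic rough Heston | (3.2) with $a$ proportional to the volatility | $\sqrt{c_0+c_1(Y-c_2)^2}$ |
| Four-factor Guyon–Lekeufack | one factor (3.2) and one factor (3.3), with $a_i$ equal to the volatility | $c_0+c_1Y^1+c_2Y^2$ |

Let $h=T/n$, $t_i=ih$ and $\underline t=h\lfloor t/h\rfloor$. Let $K^n_i$ be obtained by averaging $K_i$ over each grid cell. Define $Y^n_t$ as the right-hand side of (3.2) or (3.3) at time $\underline t$, with $(K^n,Y^n)$ in place of $(K,Y)$. This is an explicit recursion in the increments of $W$. The base scheme is
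$$X^{n,j}_t:=X^j_0\exp\Big\{\int_0^{\underline t}f_j(Y^n_s)\cdot\mathrm dW_s-\frac12\int_0^{\underline t}|f_j(Y^n_s)|^2\,\mathrm ds\Big\}.$$

**Theorem 3.2.** *Under Assumption 3.1, for every $\beta\in(0,1)$ the refined scheme satisfies $\mathbb E[\mathcal C_N]\lesssim N$ and*
$$\sup_{t\le T}\mathbb E\big[|\widehat X^N_t-X_t|\big]\lesssim N^{-H}.$$
*If $H<\frac12$, the bound holds uniformly over stopping times and Corollary 2.7 applies.*

One does not need to know whether $X$ is a martingale. A run of the base scheme takes $O(n^2)$ operations. For $\beta<\frac12$, Theorem 2.5 shows that the refined scheme takes $O(N^2)$ operations on average.

### 3.2. Lognormal volatility on a fixed grid

Let $\rho\in\mathbb R^m$ be a unit vector, $B:=\rho\cdot W$, and
$$\mathrm dX_t=X_t\sigma_t\,\mathrm dB_t,\qquad\sigma_t=\mathrm e^{Z_t},\qquad Z_t=g(t)+\int_0^tK(t-s)\cdot\mathrm dW_s,\tag{3.4}$$
with $X_0=x_0>0$, $g$ $H$-Hölder continuous, and the components of $K$ in $\mathcal K_H$.

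**Assumption 3.3.** The kernel $\kappa:=\rho\cdot K$ is either non-positive, or non-negative and non-increasing.

The rough Bergomi model corresponds to
$$m=2,\qquad K(t)=(\eta\,t^{H-1/2},0),\qquad\eta>0,\tag{3.5}$$
and lognormal SABR to the case $H=\frac12$. Assumption 3.3 then holds for every $\rho$, and $X$ is a strict local martingale exactly when $\rho_1>0$ [6]. The assumption also holds for multi-factor Bergomi models whose spot-volatility correlations have a common sign.

We follow the killing strategy of [11], but apply it to the volatility instead of the price. With $\Lambda:=\sup_{t\le T}\sigma_t$, the truncation error is then polynomial even when $X_T$ has no moment above the first.

**Proposition 3.4.** *Under Assumption 3.3, $\mathbb E[X_T\mathbf 1_{\{\Lambda\ge x\}}]\lesssim x^{-1}$ for $x>0$.*

Sample the Gaussian vector $(Z_{t_i},B_{t_i})_{i\le n}$, write $\Delta_i:=B_{t_{i+1}}-B_{t_i}$, and set
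$$X^h:=x_0\exp\Big\{\sum_{i<n}\Big(\sigma_{t_i}\Delta_i-\frac h2\sigma_{t_i}^2\Big)\Big\},\qquad\mathcal A:=\Big\{\max_{i<n}\sigma_{t_i}\le h^{-H}\Big\}.$$

**Theorem 3.5.** *Under Assumption 3.3, for $h$ small enough,*
$$\mathbb E\big[|X^h\mathbf 1_{\mathcal A}-X_T|\big]\lesssim h^H.$$
*If $\kappa\le0$, the same bound holds without killing.*

The main case is $\kappa\ge0$. For rough Bergomi with $\rho_1<0$, one could also argue from the moment bounds in [3].

Averaging samples of a price with infinite variance is inefficient, and a change of measure removes this difficulty. Define recursively
$$\widetilde\sigma_i:=\exp\Big\{Z_{t_i}+\sum_{j<i}\widetilde\sigma_j\int_{t_j}^{t_{j+1}}\kappa(t_i-s)\,\mathrm ds\Big\},\qquad\widetilde X:=x_0\exp\Big\{\sum_{i<n}\Big(\widetilde\sigma_i\Delta_i+\frac h2\widetilde\sigma_i^2\Big)\Big\}.$$

**Corollary 3.6.** *Let Assumption 3.3 hold and let $\varphi$ be Lipschitz with $\varphi(0)=0$. Then*
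$$\Pi:=x_0\,\frac{\varphi(\widetilde X)}{\widetilde X}\,\mathbf 1_{\{\max_{i<n}\widetilde\sigma_i\le h^{-H}\}}$$
*satisfies $|\Pi|\le x_0\operatorname{Lip}(\varphi)$ and $|\mathbb E[\Pi]-\mathbb E[\varphi(X_T)]|\lesssim h^H$.*

Call prices and the bubble can therefore be computed with root mean square error $\varepsilon$ from $O(\varepsilon^{-2})$ paths of $O(\varepsilon^{-1/H})$ steps.

Neuenkirch and Shalaiko [18] proved that $H$ is the best possible order for the log-price on equidistant grids, in a related model. The same barrier holds for the price and for sequential methods.

**Proposition 3.7.** *In the model (3.4)–(3.5) with $\rho_2\ne0$, there is $c>0$ such that every sequential method with $\mathbb E[\nu]\le N$ approximates $X_T$ with $L^1$ error at least $cN^{-H}$. This remains true if the method is given the whole path of $W^1$.*

**Remark 3.8.** The one-dimensional diffusions of [11], such as CEV, are outside Assumption 3.1, because their volatility lacks high moments. Our results complement those of [11] and do not address the exact CEV rate left open there.

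## 4. Proofs

### 4.1. Preliminaries

Both lower bounds use the symmetry of unobserved Brownian bridges, as in [12, 17, 21]. Fix a coordinate of $W$ and finitely many disjoint open intervals, called cells. On each cell, the bridge is this coordinate minus its linear interpolation. For a set $I$ of cells, let $W^I$ be $W$ with the bridges on the cells of $I$ subtracted, and let $\mathcal G_I$ be the $\sigma$-field generated by $W^I$. These bridges are independent of each other and of $\mathcal G_I$.

**Lemma 4.1.** *Let $\mathcal I$ be the set of cells in which a sequential method makes no evaluation. Then $\{\mathcal I=I\}\in\mathcal G_I$. On this event, $\nu$ and the output agree with $\mathcal G_I$-measurable variables. The same holds if the method is given the other coordinates of $W$.*

*Proof.* The runs of the method on $W$ and on $W^I$ coincide until it asks for a time inside a cell of $I$. Hence the set of unvisited cells equals $I$ for one run exactly when it does for the other, and the two runs are then identical. ∎

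We write $(\kappa*\phi)_t:=\int_0^t\kappa(t-s)\phi_s\,\mathrm ds$. The next inequality is a substitute for the chain rule. Inequalities of this type are known, and are used in [3, 8].

**Lemma 4.2.** *Let $\kappa\ge0$ be integrable and non-increasing, let $\phi\ge0$ be continuous, and set $u:=\kappa*\phi$. Let $\Phi$ be convex and non-decreasing on $[0,y^*)$, with $\Phi(0)=0$ and right derivative $\Phi'$. If $u<y^*$ on $[0,t]$, then*
$$\Phi(u_t)\le\big(\kappa*(\Phi'(u)\phi)\big)_t.$$

*Proof.* For $s\le t$, let $v_s:=\int_0^s\kappa(t-s')\phi_{s'}\,\mathrm ds'$. Then $v$ is absolutely continuous and non-decreasing, and $v_t=u_t$. Since $\kappa$ is non-increasing, $v_s\le u_s$. The claim follows from $\Phi(u_t)=\int_0^t\Phi'(v_s)\kappa(t-s)\phi_s\,\mathrm ds$ and the monotonicity of $\Phi'$. ∎

### 4.2. Proof of Theorem 2.5

Let $\mathcal B_k:=\{\sup_t\mathfrak e^{n_k}_t>\frac12\}$. By Assumption 2.2(ii),
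$$\mathbb P(\mathcal B_k)\lesssim N^{-\mu}2^{-\beta\mu k}.\tag{4.1}$$

*Step 1: the cost.* Outside $\mathcal B_k$ we have $1+|X^{n_k}|\le\frac32V$ on $[0,T]$. The maximal inequality for non-negative supermartingales, (4.1) and $\beta\mu>1$ give
$$\mathbb P(\mathfrak k_T>k)\le\mathbb P(\mathcal B_k)+\mathbb P\Big(\sup_tV_t>\tfrac23R_k\Big)\lesssim2^{-k}.$$
Thus $\mathfrak k_T$ is finite. Since $\mathcal C_N\lesssim N2^{\beta\mathfrak k_T}$, the moment bounds follow.

*Step 2: the error.* Fix $\tau\in\mathcal S$, and let $\mathfrak D:=|\widehat X^N_\tau-X_\tau|$ and $\tau_k:=\inf\{t:V_t\ge3R_k\}$. On $\{\mathfrak k_\tau=k\}$ we have $1+|X^{n_k}|\le R_k$ on $[0,\tau]$, hence $\mathfrak D\le R_k+V_\tau$. We split this event into three parts.

(a) Suppose $\tau_k\le\tau$. By continuity $V_{\tau_k}=3R_k$, so $|X^{n_k}_{\tau_k}-X_{\tau_k}|\ge2R_k$. This part is therefore contained in
$$\mathcal B_k':=\{\tau_k\le\tau,\ \mathfrak e^{n_k}_{\tau_k}>\tfrac12\}\subset\mathcal B_k.$$
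The event $\mathcal B'_k$ belongs to $\mathcal F_{\tau_k\wedge\tau}$, so optional stopping gives $\mathbb E[V_\tau\mathbf 1_{\mathcal B'_k}]\le3R_k\mathbb P(\mathcal B'_k)$. The contribution to $\mathbb E[\mathfrak D]$ is at most $4R_k\mathbb P(\mathcal B_k)$.

(b) Suppose $\tau_k>\tau$ and $\mathfrak e^{n_k}_\tau>\frac12$. Then $\mathfrak D\le4R_k$, and the contribution is again at most $4R_k\mathbb P(\mathcal B_k)$.

(c) Suppose $\tau_k>\tau$ and $\mathfrak e^{n_k}_\tau\le\frac12$. Then $\mathfrak D=V_\tau\mathfrak e^{n_k}_\tau\le(3R_k)^{1/p}V_\tau^{1-1/p}\mathfrak e^{n_k}_\tau$. By Hölder's inequality and $\mathbb E[V_\tau]\le V_0$, the contribution is at most $(3R_k)^{1/p}V_0^{1-1/p}\|\mathfrak e^{n_k}_\tau\|_{L^p}$.

Summing over $k$ and using (4.1) and Assumption 2.2(i),
$$\mathbb E[\mathfrak D]\lesssim N^{-\mu}\sum_{k\ge0}2^{(1-\beta\mu)k}+N^{-r}\sum_{k\ge0}2^{(\frac1p-\beta r)k}.$$
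Both series converge by the choice of $\beta$, and $\mu\ge r$. ∎

### 4.3. Proof of Corollary 2.7

The running suprema defining $\mathfrak k$ are càdlàg and adapted, so $\widehat X^N$ is optional. Fix $\lambda,\varepsilon>0$. The optional section theorem provides a stopping time $\tau$ such that $|\widehat X^N_\tau-X_\tau|>\lambda$ on $\{\tau\le T\}$ and
$$\mathbb P(\tau\le T)\ge\mathbb P\Big(\sup_t|\widehat X^N_t-X_t|>\lambda\Big)-\varepsilon.$$
Theorem 2.5 at time $\tau\wedge T$ gives $\lambda\mathbb P(\tau\le T)\lesssim N^{-r}$. Letting $\varepsilon\downarrow0$ proves the tail bound, and integrating it gives the $L^q$ bound. ∎

### 4.4. Proof of Theorem 2.8

By scaling we take $T=2$. On $[0,1]$, the martingale moves part of its mean onto rare events. On $[1,2]$, it is multiplied by a factor that requires more evaluations the rarer the event is.

*Step 1: construction.* Let $W$ have dimension $m\ge10\mu+2$, and let $\xi_t:=(1,0,\dots,0)+W_t$. For $j\ge1$ set
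$$\delta_j:=2^{-j/m}\quad\text{in case (i)},\qquad\qquad\delta_j:=\exp(-2^j)\quad\text{in case (ii)}.$$
Let $(\pi_j)_{j\ge1}$ be a non-negative, non-increasing, summable sequence, to be chosen in Step 3. With $\mathsf p_v(x):=(2\pi v)^{-m/2}\mathrm e^{-|x|^2/(2v)}$, define for $t\le1$ and $x\neq 0$
$$F(t,x):=1+\sum_{j\ge1}\pi_j\,\mathsf p_{1-t+\delta_j^2}(x),\qquad U_t:=F(t,\xi_t).$$
Then $U_1$ is integrable and $U_t=\mathbb E[U_1|\mathcal F_t]$. Let $J:=j$ if $\delta_{j+1}<|\xi_1|\le\delta_j$, and $J:=0$ if $|\xi_1|>\delta_1$.

For $j\ge1$, divide $[1,2]$ into $2^j$ equal cells. Let $S_j$ be the product over these cells of the signs of the bridges of $W^1$ at their midpoints, and let $S_0:=0$. Set
$$X_2:=U_1\Big(1+\frac{S_J}{10}\Big),\qquad X_t:=\mathbb E[X_2|\mathcal F_t].$$
This is a positive martingale in a Brownian filtration, hence continuous. It equals $U$ on $[0,1]$ and satisfies $|X_t/U_1-1|\le\frac1{10}$ on $[1,2]$.

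For $n=2^l$, let $X^n_t:=U_{\underline t\wedge1}$ for $t<2$. Let $X^n_2:=X_2$ if $J\le l-2$, and $X^n_2:=X^n_{2-}$ otherwise. This uses only grid values of $W$, and for $l\ge2$,
$$\mathbb P(X^n_2\ne X_2)\le\mathbb P(|\xi_1|\le\delta_{l-1})\lesssim\delta_{l-1}^m.$$
The right-hand side is $O(1/n)$ in case (i) and $O(\mathrm e^{-n})$ in case (ii). As $\mathfrak e^n\le1$, this gives the stated bounds on $\|\mathfrak e^n_T\|_{L^p}$.

*Step 2: Assumption 2.2(ii).* Let $\varrho\le1$, $|x|\ge\varrho$ and $z:=|x|^2/v$. Direct differentiation gives
$$|\nabla\mathsf p_v(x)|+|\partial_v\mathsf p_v(x)|\lesssim\varrho^{-2}(1+z)^2\mathsf p_v(x),\qquad\mathsf p_v(x)\lesssim\varrho^{-m}z^{m/2}\mathrm e^{-z/2}.$$
The derivatives are thus $O(\varrho^{-4}\mathsf p_v(x))$ if $z\le1/\varrho$, and $O(1)$ if $z>1/\varrho$. Since $F\ge1$, the space-time gradient of $\log F$ is $O(\varrho^{-4})$ on $\{|x|\ge\varrho\}$.

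Take $\varrho=n^{-1/10}$. The probability that $\xi$ ever enters the ball of radius $2\varrho$ about the origin is at most $(2\varrho)^{m-2}\lesssim n^{-\mu}$. The probability that $\sup_t|\xi_t-\xi_{\underline t}|>n^{-9/20}$ decays faster than any power of $n$. Outside these two events,
$$\sup_{t\le1}|\log U_t-\log U_{\underline t}|\lesssim n^{2/5}n^{-9/20}=n^{-1/20}.$$
On $[1,2]$ we have $\mathfrak e^n\le\frac19$ for $n\ge 2$. Assumption 2.2(ii) follows.

*Step 3: the lower bound.* There is $c\in(0,1)$, depending only on $m$, such that
$$\mathbb P(J=j)\ge c\,\delta_j^m,\qquad\text{and}\qquad U_1\ge c\,\pi_j\delta_j^{-m}\ \text{ on }\{J=j\}.$$
Consider a sequential method with output $\widehat X$, and let $q_j:=\mathbb P(\nu\ge2^j\mid J=j)$. On $\{J=j,\ \nu<2^j\}$, at least one of the $2^j$ cells is not visited. For every non-empty set $I$ of these cells, $S_j$ is uniform on $\{-1,1\}$ conditionally on $\mathcal G_I$, while $J$ and $U_1$ are $\mathcal G_I$-measurable. Lemma 4.1 therefore gives
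$$\mathbb E[|\widehat X-X_2|]\ge\frac1{10}\sum_{j\ge1}\mathbb E\big[U_1\mathbf 1_{\{J=j,\ \nu<2^j\}}\big]\ge\frac{c^2}{10}\sum_{j\ge1}\pi_j(1-q_j).$$

In case (i), $N\ge\mathbb E[\nu]\ge\sum_j2^j\,\mathbb P(J=j)\,q_j\ge c\sum_jq_j$. In case (ii), $q_j=0$ whenever $2^j>N$. In both cases $\sum_jq_j\le C_0N$ with $C_0:=\lceil1/c\rceil$. Since $q_j\in[0,1]$ and $(\pi_j)$ is non-increasing,
$$\mathbb E[|\widehat X-X_2|]\ge\frac{c^2}{10}\sum_{j>C_0N}\pi_j.$$
Every sequence tending to zero is dominated by a convex sequence decreasing to zero. Choose such a sequence $(\bar\pi_j)_{j\ge0}$ with $\bar\pi_{C_0N}\ge10\varepsilon_N/c^2$ for all $N$, and take $\pi_j:=\bar\pi_{j-1}-\bar\pi_j$. ∎

### 4.5. Proof of Theorem 3.2

We check Assumption 2.2. Since $\mathfrak e^n\le1$, it suffices to consider large $n$. The estimate on the factors is a variant of [19], and we include the argument because of (3.3).

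Fix $q>1/H$. For progressively measurable $U$, let $\|U\|_\lambda:=\sup_t\mathrm e^{-\lambda t}\|U_t\|_{L^q}$. Write the equations for $Y$ and $Y^n$ as $Y=\Gamma(Y)$ and $Y^n=\Gamma^n(Y^n)$. We apply the Burkholder–Davis–Gundy inequality to (3.2) and the reverse triangle inequality in $\mathbb R\oplus L^2(0,T)$ to (3.3). Minkowski's inequality then gives
$$\|\Gamma(U)_t-\Gamma(U')_t\|_{L^q}^2\lesssim\int_0^t|K(t-s)|^2\,\|U_s-U'_s\|_{L^q}^2\,\mathrm ds,$$
and the same bound for $\Gamma^n$ with the kernel $K^n(\underline t-s)$.

Averaging (3.1) over $\delta\in(0,h)$ shows that $\|K-K^n\|_{L^2}\lesssim h^H$. Hence, for a large $\lambda$ and all large $n$, both $\Gamma$ and $\Gamma^n$ are $\frac12$-contractions for $\|\cdot\|_\lambda$. In particular $Y$ exists, is unique and has bounded moments of all orders. It is continuous by (3.1) and Kolmogorov's criterion.

By (3.1), we also have $\int_0^t|K(t-s)-K^n(\underline t-s)|^2\,\mathrm ds\lesssim h^{2H}$. The same inequalities as above, with the regularity of $g$, yield
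$$\|Y-Y^n\|_\lambda\le2\,\|\Gamma(Y)-\Gamma^n(Y)\|_\lambda\lesssim h^H.$$

If the $a_i$ are bounded, the stochastic integrals in (3.2) are sub-Gaussian and the factors (3.3) are bounded. Thus
$$\|Y_t\|^2_{L^q}\le Cq+C\int_0^t|K(t-s)|^2\|Y_s\|_{L^q}^2\,\mathrm ds$$
with $C$ independent of $q$, and similarly for $Y^n$. It follows that $\|Y_t\|_{L^q}+\|Y^n_t\|_{L^q}\le C'\sqrt q$. All exponential moments of $|Y_t|$ and $|Y^n_t|$ are then bounded uniformly in $t$ and $n$.

In both cases of Assumption 3.1(ii), Hölder's inequality now gives $\|f_j(Y_t)\|_{L^q}\lesssim1$ and $\|f_j(Y_t)-f_j(Y^n_t)\|_{L^q}\lesssim h^H$ for every $q$. By the Burkholder–Davis–Gundy inequality,
$$\Big\|\sup_t\big|\log X^j_{\underline t}-\log X^{n,j}_t\big|\Big\|_{L^q}\lesssim h^H,\qquad\Big\|\sup_{t\in[t_i,t_{i+1}]}\big|\log X^j_t-\log X^j_{t_i}\big|\Big\|_{L^q}\lesssim h^{1/2}.$$
With (2.1), and summing $q$-th powers over the cells for the second bound, we obtain
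$$\sup_t\|\mathfrak e^n_t\|_{L^q}\lesssim h^H,\qquad\Big\|\sup_t\mathfrak e^n_t\Big\|_{L^q}\lesssim h^H+h^{\frac12-\frac1q}.$$
As $q$ is arbitrary, Assumption 2.2 holds with $r=H$ and with $p,\mu$ arbitrarily large. It holds for deterministic times in all cases, and for all stopping times if $H<\frac12$. Theorem 2.5 concludes the proof. ∎

### 4.6. Proof of Proposition 3.4

For $z\in C[0,T]$, the equation
$$u=\kappa*\mathrm e^{z+u}\tag{4.2}$$
has a unique maximal continuous solution, which extends to $[0,T]$ if it stays bounded [7, Chapter 12]. Let $\mathcal D$ be the set of $z$ for which the solution exists on $[0,T]$, and write $\Sigma[z]:=\mathrm e^{z+u}$ for $z\in\mathcal D$.

If $\kappa\le0$, then $-|\kappa|*\mathrm e^z\le u\le0$, so $\mathcal D=C[0,T]$ and $\Sigma[z]\le\mathrm e^z$.

If $\kappa\ge0$, there is a comparison principle. Let $G(s,\cdot)$ be non-decreasing and locally Lipschitz, uniformly in $s$. If $v,w$ are continuous, $v\le\kappa*G(\cdot,v)$ and $w\ge\kappa*G(\cdot,w)$, then $(v-w)^+\le C\kappa*(v-w)^+$, which forces $v\le w$. In particular, $z\le z'$ and $z'\in\mathcal D$ imply $z\in\mathcal D$.

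The key lemma says that if the solution gets large, then a small additional drift makes it explode. Write $\bar\kappa:=\kappa*1$.

**Lemma 4.3.** *Let $\kappa\ge0$ be non-increasing, $\varepsilon>0$ and $M:=\exp(1+\|z\|_\infty)$. If $z+\varepsilon\bar\kappa\in\mathcal D$, then $z\in\mathcal D$ and*
$$\sup_{t\le T}\Sigma[z]_t\le M+\frac{M^2}\varepsilon.$$

*Proof.* By comparison, $z\in\mathcal D$. Let $u$ and $u^\varepsilon$ solve (4.2) with inputs $z$ and $z+\varepsilon\bar\kappa$, and write $\Sigma=\Sigma[z]$. The function $w:=\varepsilon\bar\kappa+u^\varepsilon-u$ is continuous on $[0,T]$ and solves
$$w=\kappa*\big(\varepsilon+\Sigma\,(\mathrm e^w-1)\big).\tag{4.3}$$

We construct a subsolution of (4.3) as a function of $u$. Let $a:=\varepsilon/M$ and $\Phi(y):=ay$ on $[0,1]$. For $y\ge1$, continue $\Phi$ by the equation $\Phi'=\mathrm e^\Phi-1$, that is,
$$1-\mathrm e^{-\Phi(y)}=(1-\mathrm e^{-a})\,\mathrm e^{y-1}.$$
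The function $\Phi$ is convex because $a\le\mathrm e^a-1$. It tends to infinity at $y^*:=1-\log(1-\mathrm e^{-a})$. As long as $u<y^*$,
$$\Phi'(u_s)\Sigma_s\le\varepsilon+\Sigma_s\big(\mathrm e^{\Phi(u_s)}-1\big).$$
Indeed, if $u_s<1$ then $\Sigma_s\le M$ and the left-hand side is at most $\varepsilon$. If $u_s\ge1$, it equals the second term on the right.

By Lemma 4.2 and comparison with (4.3), $\Phi(u)\le w$ until $u$ reaches $y^*$. Since $w$ is bounded, $u$ never reaches $y^*$. Therefore
$$\Sigma\le\mathrm e^{\|z\|_\infty+y^*}=\frac M{1-\mathrm e^{-a}}\le M\Big(1+\frac1a\Big).\qquad∎$$

*Proof of Proposition 3.4.* We first make the change of measure used in [6, 13, 20]. For $L>\sigma_0$, let
$$\theta_L:=\inf\{t:\sigma_t\ge L\}\wedge T,\qquad\frac{\mathrm d\mathbb Q_L}{\mathrm d\mathbb P}:=\frac{X_{\theta_L}}{x_0},\qquad Z^L:=Z-\kappa*(\sigma\mathbf 1_{[0,\theta_L]}).\tag{4.4}$$
By Girsanov's theorem, the $\mathbb Q_L$-law of $Z^L$ is the $\mathbb P$-law of $Z$. On $[0,\theta_L]$, the function $Z-Z^L$ solves (4.2) with input $Z^L$. By uniqueness, $\{\Lambda<L\}=\{Z^L\in\mathcal D,\ \sup\Sigma[Z^L]<L\}$, and $\sigma=\Sigma[Z^L]$ on this event. Letting $L\uparrow\infty$ gives, for $x\ge0$,
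$$\mathbb E\big[X_T\mathbf 1_{\{\Lambda\ge x\}}\big]=x_0\,\mathbb P\big(Z\in\mathcal D,\ \sup\Sigma[Z]\ge x\big).\tag{4.5}$$
By Fernique's theorem, $M:=\exp(1+\|Z\|_\infty)$ has moments of all orders. This settles the case $\kappa\le0$, where $\Sigma[Z]\le M$.

Now let $\kappa\ge0$. Set $\gamma:=B_T/T$ and $Z^\circ:=Z-\gamma\bar\kappa$. Since $\operatorname{Cov}(Z_t,B_T)=\bar\kappa(t)$, the Gaussian process $Z^\circ$ is independent of $\gamma\sim\mathcal N(0,1/T)$. The critical drift
$$\gamma^*:=\sup\{c\in\mathbb R:\ Z^\circ+c\bar\kappa\in\mathcal D\}\in[-\infty,\infty]$$
is a function of $Z^\circ$. Hence $\mathbb P(\gamma=\gamma^*)=0$, and $\gamma<\gamma^*$ almost surely on $\{Z\in\mathcal D\}$. On this event Lemma 4.3 applies for every $\varepsilon\in(0,\gamma^*-\gamma)$, so
$$\sup\Sigma[Z]\le M+\frac{M^2}{\gamma^*-\gamma}.$$
The probability in (4.5) is therefore at most
$$\mathbb P\big(M\ge\tfrac x2\big)+\mathbb P\big(0<\gamma^*-\gamma\le2M^2/x\big).$$
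The first term is $O(1/x)$. For the second, note that $M\le M_\circ\mathrm e^{\bar\kappa(T)|\gamma|}$ with $M_\circ:=\exp(1+\|Z^\circ\|_\infty)$. Condition on $Z^\circ$ and split according to $j\le|\gamma|<j+1$. Bounding the density of $\gamma$ on each piece gives
$$\mathbb P\big(0<\gamma^*-\gamma\le2M^2/x\big)\lesssim\frac{\mathbb E[M_\circ^2]}x\sum_{j\ge0}\exp\Big\{2\bar\kappa(T)(j+1)-\frac{Tj^2}2\Big\}\lesssim\frac1x.\qquad∎$$

### 4.7. Proof of Theorem 3.5

Let $R:=h^{-H}$, $\sigma^h_t:=\sigma_{\underline t}$, $\ell:=\log(X^h/X_T)$ and $D_t^2:=\int_0^t(\sigma^h_s-\sigma_s)^2\,\mathrm ds$. Then
$$\ell=\int_0^T(\sigma^h_t-\sigma_t)(\mathrm dB_t-\sigma_t\,\mathrm dt)-\frac{D_T^2}2=\int_0^T(\sigma^h_t-\sigma_t)(\mathrm dB_t-\sigma^h_t\,\mathrm dt)+\frac{D_T^2}2.\tag{4.6}$$
Controlling the $L^1$ distance between two densities through $D$ is the Hellinger process method of [14]. The difficulty here is that $\sigma$ may explode under the new measure.

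For locally bounded $\phi$ and $\delta=t-\underline t$,
$$|(\kappa*\phi)_t-(\kappa*\phi)_{\underline t}|\le\sup_{[0,t)}|\phi|\int_0^T|\kappa(s)-\kappa(s-\delta)|\,\mathrm ds.\tag{4.7}$$
The integral is $O(h^H)$ by (3.1). If $\kappa\ge0$ is non-increasing, it is at most $2\bar\kappa(h)\lesssim h^{H+1/2}$.

**The case $\kappa\le0$.** Taking $x=0$ in (4.5) gives $\mathbb E[X_T]=x_0$, so $\mathrm d\mathbb Q:=x_0^{-1}X_T\,\mathrm d\mathbb P$ defines a probability measure. Since $\mathbb E[X^h]=x_0$,
$$\mathbb E\big[|X^h\mathbf 1_{\mathcal A}-X_T|\big]\le2\,\mathbb E\big[(X_T-X^h\mathbf 1_{\mathcal A})^+\big]\le2\,\mathbb E\big[X_T\mathbf 1_{\{\Lambda>R\}}\big]+2x_0\,\mathbb E^{\mathbb Q}[1\wedge|\ell|].$$
The first term is $O(h^H)$ by Proposition 3.4, and it is absent without killing. By (4.6) and $1\wedge\frac12D_T^2\le D_T$, the second is at most $4x_0\|D_T\|_{L^2(\mathbb Q)}$.

Under $\mathbb Q$, the process $Z':=Z-\kappa*\sigma\ge Z$ has the $\mathbb P$-law of $Z$. Thus $\Lambda\le\exp\|Z'\|_\infty$ has all moments under $\mathbb Q$. By (4.7),
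$$|\sigma_t-\sigma^h_t|\lesssim\Lambda\big(|Z'_t-Z'_{\underline t}|+\Lambda h^H\big).$$
Hence $\|D_T\|_{L^2(\mathbb Q)}\lesssim h^H$, as required.

**The case $\kappa\ge0$.** We may assume that $\kappa$ is not zero almost everywhere. It is then bounded below by a positive constant on some interval $(0,\delta_0]$. Covering $[0,t]$ by intervals of length $\delta_0$ gives, for $\phi\ge0$,
$$\int_0^t\phi_s\,\mathrm ds\lesssim\sup_{s\le t}(\kappa*\phi)_s.\tag{4.8}$$
Let $\mathcal E:=\{\Lambda\le2R,\ |\ell|\le1\}$. Considering the two signs of the error separately, and using $\mathcal A^c\subset\{\Lambda>R\}$, we find
$$|X^h\mathbf 1_{\mathcal A}-X_T|\le X_T\mathbf 1_{\{\Lambda>R\}}+X^h\mathbf 1_{\mathcal A\setminus\mathcal E}+2X_T(1\wedge|\ell|)\mathbf 1_{\{\Lambda\le2R\}}.\tag{4.9}$$
The first term has expectation $O(h^H)$ by Proposition 3.4.

*Step 1: the second term in (4.9).* By successive conditioning $\mathbb E[X^h]=x_0$, so $\mathrm d\mathbb Q^h:=x_0^{-1}X^h\,\mathrm d\mathbb P$ defines a probability measure. Under $\mathbb Q^h$, the process $Z^h:=Z-\kappa*\sigma^h$ has the $\mathbb P$-law of $Z$. Its Hölder norms of order less than $H$ have all moments, so the event
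$$\mathcal H:=\Big\{\|Z^h\|_\infty\le h^{-H/6},\ \sup_t|Z^h_t-Z^h_{\underline t}|\le h^{5H/6}\Big\}$$
satisfies $\mathbb Q^h(\mathcal H^c)\lesssim h$.

On $\mathcal A\cap\mathcal H$, (4.7) gives $|Z_t-Z_{\underline t}|\lesssim h^{5H/6}+Rh^{H+1/2}\lesssim h^{5H/6}$. In particular $\Lambda\le2R$ for small $h$. By (4.8),
$$\int_0^T\sigma^h_t\,\mathrm dt\lesssim\log(2R)+\|Z^h\|_\infty\lesssim h^{-H/6},$$
and therefore
$$D_T^2\lesssim h^{5H/3}\,R\int_0^T\sigma^h_t\,\mathrm dt\lesssim h^{H/2}.$$
The second integral in (4.6) is the terminal value of a continuous $\mathbb Q^h$-local martingale with bracket $D^2$. The exponential martingale inequality gives, for small $h$,
$$\mathbb Q^h(\mathcal A\cap\mathcal H\cap\{|\ell|>1\})\le2\exp(-ch^{-H/2}).$$
Hence $\mathbb E[X^h\mathbf 1_{\mathcal A\setminus\mathcal E}]=x_0\,\mathbb Q^h(\mathcal A\setminus\mathcal E)\lesssim h$.

*Step 2: the third term in (4.9).* Let $E_1:=\{\Lambda<1\}$ and $E_L:=\{L/2\le\Lambda<L\}$ for $L=2,4,8,\dots$. The events with $\sigma_0<L\le4R$ cover $\{\Lambda\le2R\}$. Fix such an $L$ and use the notation (4.4), with $\theta=\theta_L$. On $E_L$ we have $\theta=T$, so Proposition 3.4 gives $\mathbb Q_L(E_L)\lesssim1/L$.

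For $t\le\theta$, (4.7) and $Lh^{1/2}\le4$ give
$$|Z_t-Z_{\underline t}|\le|Z^L_t-Z^L_{\underline t}|+Ch^H.$$
Hence $\chi_t:=|Z_t-Z_{\underline t}|\,\mathrm e^{|Z_t-Z_{\underline t}|}\mathbf 1_{\{t\le\theta\}}$ satisfies $\|\chi_t\|_{L^q(\mathbb Q_L)}\lesssim h^H$ for every $q$, uniformly in $t$ and $L$. On $[0,\theta]$ we have $|\sigma_t-\sigma^h_t|\le\sigma_t\chi_t$ and $\sigma_t\le L$. The Cauchy–Schwarz inequality and (4.8) give
$$D_\theta^4\le L^3\int_0^\theta\sigma_t\,\mathrm dt\int_0^T\chi_t^4\,\mathrm dt\lesssim L^3\big(\log L+\|Z^L\|_\infty\big)\int_0^T\chi_t^4\,\mathrm dt.$$
It follows that $\|D_\theta\|_{L^8(\mathbb Q_L)}\lesssim L^{3/4}(1+\log L)^{1/4}h^H$.

On $E_L$, the first identity in (4.6) gives
$$1\wedge|\ell|\le\Big|\int_0^\theta(\sigma^h_t-\sigma_t)(\mathrm dB_t-\sigma_t\,\mathrm dt)\Big|+D_\theta.$$
By the Hölder and Burkholder–Davis–Gundy inequalities under $\mathbb Q_L$,
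$$\mathbb E\big[X_T(1\wedge|\ell|)\mathbf 1_{E_L}\big]\lesssim\mathbb Q_L(E_L)^{7/8}\,\|D_\theta\|_{L^8(\mathbb Q_L)}\lesssim L^{-1/8}(1+\log L)^{1/4}h^H.$$
The sum over dyadic $L$ is $O(h^H)$, which completes the proof. ∎

### 4.8. Proof of Corollary 3.6

Under $\mathbb Q^h$, the pair $(Z^h,\,B-\int_0^\cdot\sigma^h_t\,\mathrm dt)$ has the $\mathbb P$-law of $(Z,B)$. This holds for either sign of $\kappa$. Hence the $\mathbb Q^h$-law of $((\sigma_{t_i})_{i<n},X^h)$ is the $\mathbb P$-law of $((\widetilde\sigma_i)_{i<n},\widetilde X)$. Since $\varphi(0)=0$, we get $\mathbb E[\Pi]=\mathbb E[\varphi(X^h\mathbf 1_{\mathcal A})]$, and Theorem 3.5 bounds the bias. The bound on $|\Pi|$ follows from $|\varphi(x)|\le\operatorname{Lip}(\varphi)\,x$. ∎

### 4.9. Proof of Proposition 3.7

The class of methods grows with $N$, so we may assume that $N$ is large. Divide $[0,T]$ into $8N$ cells of length $h$. Let $\bar\sigma_i$ be the average of $\sigma$ on cell $i$, and let $v_i:=\int_{t_i}^{t_{i+1}}(\sigma_t-\bar\sigma_i)^2\,\mathrm dt$.

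*Step 1: most $v_i$ are at least of order $h^{1+2H}$.* Let $\psi_i$ equal $-h^{-1/2}$ on the first half of cell $i$, $h^{-1/2}$ on its second half, and zero elsewhere. Then $v_i\ge(\int\sigma\psi_i)^2$. With $\zeta_t:=Z_t-Z_{t_i}$,
$$\int\sigma\psi_i=\sigma_{t_i}\Big(\int\zeta\psi_i+\int(\mathrm e^\zeta-1-\zeta)\psi_i\Big).$$
The first integral on the right is Gaussian. The increments of $W^1$ on the second half of the cell contribute
$$\frac{\eta^2}{(H+\frac12)^2\,h}\int_0^{h/2}s^{2H+1}\,\mathrm ds\gtrsim h^{1+2H}$$
to its variance. The second integral has $L^1$ norm $O(h^{1/2+2H})$. Thus, for $\varepsilon>0$,
$$\mathbb P\big(v_i<\varepsilon^4h^{1+2H}\big)\le\mathbb P\Big(\inf_t\sigma_t<\varepsilon\Big)+C\varepsilon+\frac{Ch^H}\varepsilon.$$
Fix $\varepsilon$ so that this is at most $\frac1{16}$ for all small $h$. By Markov's inequality, with probability at least $\frac34$ all but at most $2N$ cells satisfy $v_i\ge\varepsilon^4h^{1+2H}$.

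We also have $\mathbb P(\nu\le2N)\ge\frac12$. Let $\mathcal I$ be the set of unvisited cells. With probability at least $\frac14$, it contains at least $4N$ cells with $v_i\ge\varepsilon^4h^{1+2H}$. Hence the event
$$\mathcal O:=\Big\{\sum_{i\in\mathcal I}v_i\ge\tfrac12\varepsilon^4Th^{2H}\Big\}$$
has probability at least $\frac14$.

*Step 2: conditioning.* Apply Lemma 4.1 to the coordinate $W^2$. Conditionally on $\mathcal G_I$, the variable $\log X_T$ is Gaussian with variance $\varsigma^2=\rho_2^2\sum_{i\in I}v_i$. For a standard Gaussian variable $G$ and any $y\in\mathbb R$, symmetry gives
$$\mathbb E\big[|\mathrm e^{\varsigma G}-y|\big]\ge\mathbb E[\sinh(\varsigma|G|)]\ge\tanh(\varsigma)\,\mathbb E\big[\cosh(\varsigma G)\mathbf 1_{\{|G|\ge1\}}\big]\ge\tanh(\varsigma)\,\mathbb P(|G|\ge1)\,\mathbb E[\mathrm e^{\varsigma G}].$$
The last step holds because both factors inside the expectation are non-decreasing in $|G|$.

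We apply this on each event $\mathcal O\cap\{\mathcal I=I\}\in\mathcal G_I$ and sum over $I$. The error of the method is then at least a constant times $h^H\,\mathbb E[X_T\mathbf 1_{\mathcal O}]$. Since $X_T>0$ almost surely, $\mathbb E[X_T\mathbf 1_{\mathcal O}]$ is bounded below uniformly over events $\mathcal O$ of probability at least $\frac14$. ∎
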